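\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newcommand{\sv}{\langle\sigma v\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The GeV Bump of the Fermi Bubbles:\\[0.3cm]
Exact Limits on an Inverse Compton Origin}\\[0.8cm]
{\large Abstract}
\end{center}

The evidence for an extra GeV component in the low-latitude \textit{Fermi bubbles} rests on the failure of inverse Compton scattering to produce it. This failure has so far been established by fitting particular electron models. We replace these fits with inequalities. First we prove that, in three broad classes of propagation models, electrons injected no harder than $E_e^{-2}$ keep a spectrum no harder than $E_e^{-p}$, with an explicit $p\geq2$. We then prove, with the full Klein--Nishina kernel, that the resulting $E^2d\Phi/dE$ has logarithmic slope at most $a=(3-p)/2$ in any radiation field. In any isotropic field that ends at the Lyman limit, a peak below 4.8 GeV has log-parabola curvature at most $a$. For two published shapes of the bump at $|b|=10^\circ$--$20^\circ$, such electrons can supply at most 42\% and 68\% of its flux at 2 GeV. The same inequalities bound the Dark Matter annihilation cross section from both sides, with no fit of the electron spectrum. The work is analytic and contains no new analysis of the data.

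\section{Introduction}

In 1948 Feenberg and Primakoff worked out how cosmic-ray electrons lose energy in collisions with starlight \cite{FP}. The photons produced by this process, Inverse Compton Scattering (ICS), are now a major foreground in the search for Dark Matter (DM). The electrons of the inner Galaxy cannot be sampled directly, so any claimed signal invites the objection that a different electron population would explain it.

The Fermi bubbles \cite{Su} are a case in point. Hooper and Slatyer \cite{HS} found a bump at 1--4 GeV in their low-latitude spectrum, resembling the excess at the Galactic center \cite{GH}, and argued that ICS would need an unrealistic electron spectrum. Huang, Urbano and Xue \cite{HUX} confirmed the bump at $|b|=10^\circ$--$20^\circ$. They obtained $\chi^2/{\rm d.o.f.}=213.4/111$ with ICS alone, and $110.9/109$ after adding a 62 GeV particle annihilating into $b\bar b$. Their ICS hypothesis was a single electron power law, common to all latitudes and cut at 1.2 TeV. The excess persists in the latest data \cite{DM26,Kim}, and millisecond pulsars remain an alternative to DM \cite{Ab11}.

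Much effort has gone into richer electron models, including central outbursts \cite{PSZ,Ch15}, steady central sources \cite{Gag,CLP} and spectra suppressed at low energy \cite{YA}. The work closest to ours is the numerical scan of Cholis et al.\ \cite{Ch15}. They found $\chi^2=277$ for one outburst with injection index 1.2, and $\chi^2=317$ when the index was required to be at least 2. Each of these studies explores a finite number of parameters. None can say what happens with an arbitrary source history, medium or cutoff.

We have two goals. The first is to find limits on the shape of an ICS spectrum that hold when these ingredients are free functions. The second is to turn the limits into bounds on DM.

Several ingredients are classical. A power law $E_e^{-p}$ gives the photon index $(p+1)/2$ in the Thomson regime \cite{BG}. In one zone, cooling piles up the electrons of a burst only for indices below 2 \cite{Kar}. The resulting benchmark photon index 1.5 is familiar from blazars \cite{Lefa}. The idea of testing an emission process by limits on slope and width comes from synchrotron studies of gamma-ray bursts \cite{Pre,AB}. To our knowledge, the propagation result (Result 1) and the two Klein--Nishina inequalities (Result 2) are new.

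Section~\ref{sec:e} treats the electrons. Section~\ref{sec:ics} derives the limits on the photon spectrum and compares them with the bump. Section~\ref{sec:dm} gives the DM bounds, and Section~\ref{sec:c} concludes. Appendix~\ref{app:A} proves the curvature bound. Appendix~\ref{app:B} deals with Klein--Nishina losses, geometry and masks.

\section{The energy spectrum of the electrons}\label{sec:e}

We call a spectrum $\nu(E_e)\geq0$ \textit{$p$-soft} if $E_e^p\nu(E_e)$ is non-increasing. Its local index is then at least $p$. It may have any number of breaks, steps and cutoffs, and sums of $p$-soft spectra are $p$-soft. The best-fit electrons of Ref.~\cite{HUX} are one example, with $p=2.39$. In this Section we determine when propagation preserves this property.

\subsection{The transport equation and three setups}

The electron density $n_e(\mathbf x,E_e,t)$ obeys
\begin{equation}\label{eq:tr}
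\partial_tn_e=\nabla\!\cdot\!(\mathsf D\nabla n_e-\mathbf vn_e)+\partial_{E_e}(Pn_e)
+\partial_{E_e}\!\left[\kappa E_e^4\,\partial_{E_e}\frac{n_e}{E_e^2}\right]+Q~.
\end{equation}
Here $\mathsf D$ is the diffusion tensor, $\mathbf v$ the flow velocity, $P$ the energy loss rate (including the adiabatic term), $\kappa\geq0$ the reacceleration rate and $Q\geq0$ the source. The coefficients are smooth. The density is the minimal non-negative solution, so no electrons are present before the sources turn on, and none enter from the halo boundary or from infinite energy.

We consider three setups.
\begin{enumerate}[label=(\Alph*)]
\item \textit{Energy-independent transport.} $\mathsf D(\mathbf x,t)$ and $\mathbf v(\mathbf x,t)$ are arbitrary. $P$, $\kappa$ and $Q$ depend freely on position and time.
\item \textit{Steady diffusion.} $\mathsf D=E_e^\delta\,\mathsf D_0(\mathbf x)$ with $0\leq\delta\leq1$, and $\mathbf v=0$, $\kappa=0$. The tensor $\mathsf D_0$, the losses $P\geq0$ and the sources depend freely on position.
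\item \textit{Central outbursts.} $Q=Q_0(E_e,t)\,\delta^3(\mathbf x)$, with any time history, in an unbounded homogeneous medium. The tensor is $\mathsf D=D(E_e,t)\,\mathsf D_0$, with $\mathsf D_0$ constant and $D$ non-decreasing in $E_e$. Reacceleration and a wind $\mathbf v=u(t)\,\mathbf x$ are allowed.
\end{enumerate}
Set $d=E_e^\delta$ in setup (B) and $d=1$ otherwise. With $y=\ln E_e$, define
\begin{equation}\label{eq:C}
C=\frac{pP}{E_e}-\partial_{E_e}P-(p+2)\left[(p-1)\kappa-\partial_y\kappa\right].
\end{equation}
In setups (A) and (C) we take $P/E_e$, $\kappa$ and their $y$-derivatives to be bounded as $E_e\to0$.

\medskip\noindent\textbf{Result 1.} \textit{Suppose that, at every position and time,}
\begin{equation}\label{eq:hyp}
E_e^pQ/d~\textit{ is non-increasing in }E_e,\qquad C/d~\textit{ is non-decreasing in }E_e~.
\end{equation}
\textit{Then in setups (A) and (B) the density $n_e$ is $p$-soft at every point. In setup (C) the integral $\int w\,n_e\,d^3x$ is $p$-soft for every weight $w(\mathbf x)\geq0$ that does not increase along rays from the Galactic center.}

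\subsection{Comparison of trajectories}\label{sec:traj}

To prove Result 1, put $g=E_e^pn_e$. Eq.~(\ref{eq:tr}) becomes
\begin{equation}\label{eq:g}
\partial_tg=\nabla\!\cdot\!(\mathsf D\nabla g)-\mathbf v\!\cdot\!\nabla g+\kappa\,\partial_y^2g+\mu\,\partial_yg-(C+\nabla\!\cdot\!\mathbf v)\,g+E_e^pQ~,
\end{equation}
where $\mu=P/E_e+\partial_y\kappa-(2p+1)\kappa$. We use the Feynman--Kac formula \cite{KS}, a standard tool in cosmic-ray transport \cite{Zhang}. Let $(\mathbf X_\tau,y_\tau)$ be the random trajectory generated by the derivative terms of Eq.~(\ref{eq:g}). It starts at $(\mathbf x,y)$ and runs backward in time, with coefficients evaluated at $t-\tau$. In particular $dy_\tau=\mu\,d\tau+\sqrt{2\kappa}\,dW_\tau$, where the Brownian motion $W$ is independent of the spatial noise. Then
\begin{equation}\label{eq:FK}
g(\mathbf x,y,t)=\mathbb E\int_0^{\tau_*}\!d\tau\,(E_e^pQ)_\tau\,
\exp\left[-\int_0^\tau(C+\nabla\!\cdot\!\mathbf v)_{\tau'}\,d\tau'\right].
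\end{equation}
The trajectory ends at $\tau_*$, when it reaches the initial time, the halo boundary or infinite energy.

\begin{enumerate}[label=(\Alph*)]
\item Start two trajectories at the same point with $y<y'$, and drive them with the same noises. Spatial transport does not depend on energy, so they share the path $\mathbf X_\tau$. Their energies solve the same one-dimensional equation, whose coefficients are locally Lipschitz. By pathwise uniqueness they cannot cross, so $y_\tau\leq y'_\tau$.

By Eq.~(\ref{eq:hyp}), the upper trajectory has the smaller source factor and the larger $C$ at every $\tau$. It sees the same $\nabla\!\cdot\!\mathbf v$ and ends no later. Hence $g(\mathbf x,y',t)\leq g(\mathbf x,y,t)$.

\item Divide the steady equation by $d$:
\begin{equation}
0=\nabla\!\cdot\!(\mathsf D_0\nabla g)+\frac{P}{E_ed}\,\partial_yg-\frac Cd\,g+\frac{E_e^pQ}{d}~.
\end{equation}
The spatial operator no longer depends on energy. The previous argument applies, with $\tau$ now an auxiliary variable and with no initial time.

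\item Here $y_\tau$ does not depend on position. For a given energy path the spatial displacement is Gaussian, as in the usual burst solution \cite{AAV}. Its covariance is $\lambda_\tau^2\mathsf D_0$, where
\begin{equation}\label{eq:lam}
\lambda_\tau^2=2\int_0^\tau d\tau'\,D_{\tau'}\exp\left[2\int_0^{\tau'}u(t-\tau'')\,d\tau''\right].
\end{equation}
The term $\nabla\!\cdot\!\mathbf v=3u$ cancels the Jacobian of the expansion. With $\mathbf Z$ an independent centered Gaussian vector of covariance $\mathsf D_0$, we obtain
\begin{equation}\label{eq:FKC}
\int w\,g\,d^3x=\mathbb E\int_0^{\tau_*}\!d\tau\,(E_e^pQ_0)_\tau\;e^{-\int_0^\tau C\,d\tau'}\;w(\lambda_\tau\mathbf Z)~.
\end{equation}
The two energy paths are ordered as before. The upper one has the larger $\lambda_\tau$, and so the smaller $w(\lambda_\tau\mathbf Z)$. Every factor is therefore non-increasing in $y$, which completes the proof.
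\end{enumerate}

\subsection{Consequences and comments}\label{sec:comm}

Let the injection be $\alpha$-soft. Test-particle shock acceleration gives $\alpha\geq2$. Synchrotron and Thomson losses have the form $P=P_2E_e^2$, for which $C=(p-2)P_2E_e$. Eq.~(\ref{eq:hyp}) then holds with
\begin{equation}\label{eq:p}
p=\alpha~~\text{in setups (A) and (C)},\qquad p=\alpha+\delta~~\text{in setup (B)},
\end{equation}
provided that $p\geq2$. For $\alpha=2$, Kolmogorov diffusion ($\delta=1/3$) gives $p=7/3$ and Kraichnan diffusion ($\delta=1/2$) gives $p=5/2$. We add four comments.

\medskip\noindent\textbf{1)} Adiabatic changes and Bremsstrahlung add a term $P_1E_e$ to $P$, and so the energy-independent term $(p-1)P_1$ to $C$. This has no effect on Eq.~(\ref{eq:hyp}) in setups (A) and (C). In setup (B) it is allowed when $(p-2)(1-\delta)P_2E_e\geq\delta(p-1)P_1$. Klein--Nishina corrections to $P$ are examined in Appendix~\ref{app:KN}.

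\medskip\noindent\textbf{2)} Reacceleration with $\kappa=\kappa_0(1+E_e/E_0)^{-\delta'}$ is allowed in setups (A) and (C), for any $\kappa_0$, $E_0>0$ and $\delta'\geq0$. With $r=E_e/(E_e+E_0)$, it adds to $\partial_yC$ the non-negative term $(p+2)\kappa\delta'r\,[p-2+(1+\delta')r]$. In this case the injection must stay soft down to low energies. If instead $\kappa=0$ and $P\geq0$, backward trajectories only gain energy. Eq.~(\ref{eq:hyp}) is then needed only between the energy of interest and the top of the injected spectrum.

\medskip\noindent\textbf{3)} The indices in Eq.~(\ref{eq:p}) are optimal, since a pure power law without losses attains them. The threshold $p=2$ is also needed. A burst with $\alpha<2$ evolves into $E_e^{-\alpha}(1-P_2E_et)^{\alpha-2}$, which piles up at the cutoff \cite{Kar}.

\medskip\noindent\textbf{4)} The setups cannot be merged into a single pointwise statement. At distance $R$ from a burst the density contains the factor $\exp[-R^2/4D(E_e)t]$. Upstream of a steady source in a uniform wind it contains $\exp[-vR/D(E_e)]$. When $D$ grows with energy, both factors harden the local spectrum without limit as $R$ increases.

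\section{The shape of the Inverse Compton spectrum}\label{sec:ics}

We now turn to the photons. Let $E$ be the photon energy, and define
\begin{equation}
s=\frac{p+1}2~,\qquad a=2-s=\frac{3-p}2~,\qquad S(E)=E^2\frac{d\Phi}{dE}~,\qquad H(E)=E^{-a}S(E)~.
\end{equation}
The radiation field may be any non-negative distribution of target photons. We call \textit{soft ICS} any superposition of the emission of isotropic $p$-soft electrons on such targets.

By Result 1, the flux from any region of the sky is soft ICS in setups (A) and (B). In setup (C), consider an aperture around the Galactic center, and a radiation field that decreases outward at each frequency. The product of the aperture and the field is an admissible weight $w$, so the flux seen by a distant observer is soft ICS. Appendix~\ref{app:geo} removes the distant-observer approximation in the spherical case.

\subsection{The Klein--Nishina kernel}

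We use units $m_e=1$, so that $E_e$ is the Lorentz factor. Let $\epsilon$ be the target energy. For $E_e\gg1$ and $E\gg\epsilon$, electrons with spectrum $\nu$ radiate
\begin{equation}\label{eq:KN}
\frac{d\Phi}{dE}\propto\int_{0<q\leq1}\frac{dE_e}{E_e^2}\,\nu(E_e)\,F(q,z)~,\qquad
q=\frac{E}{4\tilde\epsilon E_e(E_e-E)}~,\qquad z=\tilde\epsilon E~.
\end{equation}
For a beam of targets scattered through an angle $\theta$, one has \cite{AA}
\begin{equation}
\tilde\epsilon=\epsilon\,(1-\cos\theta)/2~,\qquad F=1-2q+2q^2+2zq~.
\end{equation}
For isotropic targets, the case used in Ref.~\cite{HUX}, one has \cite{BG}
\begin{equation}\label{eq:Fiso}
\tilde\epsilon=\epsilon~,\qquad F=f(q)+2zq(1-q)~,\qquad f(q)=2q\ln q+1+q-2q^2~.
\end{equation}
Direct integration shows that
\begin{equation}
f(q)=\int_q^1(1-2x+2x^2)\,\frac{q\,dx}{x^2}~,\qquad 1-q=\int_q^1\frac{q\,dx}{x^2}~.
\end{equation}
On $[0,1]$ the polynomial $1-2x+2x^2$ lies between $1/2$ and 1. Both kernels therefore have the form
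\begin{equation}\label{eq:c}
F=\omega(q)\,[c(q)+2zq]~,\qquad \tfrac12\leq c(q)\leq1~,
\end{equation}
with $\omega=1$ for a beam and $\omega=1-q$ for isotropic targets.

Introduce $\eta\geq0$ through $\sinh^2\eta=zq$. Then
\begin{equation}\label{eq:eta}
e^{2\eta}=\frac{E_e}{E_e-E}~,\qquad E_e=\sqrt{\frac{E}{4\tilde\epsilon q}}\;e^\eta~,\qquad
\left.\frac{\partial\ln E_e}{\partial\ln q}\right|_E=-\frac{e^{-\eta}}{2\cosh\eta}~.
\end{equation}
Write $\nu=E_e^{-p}g(E_e)$ and integrate over $q$ instead of $E_e$. Up to a positive factor independent of $E$, Eq.~(\ref{eq:KN}) becomes
\begin{equation}\label{eq:H}
H(E)=\int_0^1dq\;\rho(q,E)\,g\big(E_e(q,E)\big)~,\qquad
\rho=q^{s-1}\,\frac{e^{-(p+2)\eta}}{\cosh\eta}\,F~.
\end{equation}

\subsection{Limits on slope and curvature}

\noindent\textbf{Result 2.} \textit{Let $S$ be soft ICS with $p\geq2$.}
\begin{enumerate}[label=(\alph*)]
\item \textit{For any radiation field, $H$ is non-increasing.}
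\item \textit{If the field is isotropic and has no photons above $\epsilon_{\max}$, then $H$ is a convex function of $\xi=E^s$ for $E\leq E_*=m_e^2/4\epsilon_{\max}$.}
\end{enumerate}
Interstellar light ends at the Lyman limit, $\epsilon_{\max}=13.6$ eV. This gives $E_*=4.8$ GeV, which lies above the bump.

Both properties survive superposition, so it is enough to consider Eq.~(\ref{eq:H}). To prove (a), fix $q$ and increase $E$. Then $\eta$ and $E_e$ increase, and $g(E_e)$ does not. By Eq.~(\ref{eq:c}),
\begin{equation}\label{eq:m}
m\equiv-\partial_\eta\ln\rho=p+2+\tanh\eta-k~,\qquad k=\frac{2\sinh2\eta}{\cosh2\eta-(1-c)}~.
\end{equation}
The inequality $\cosh x-\frac12\geq\frac{\sqrt3}2\sinh x$ gives $k\leq4/\sqrt3$, and hence $m>1$. The integrand of Eq.~(\ref{eq:H}) is thus non-increasing in $E$ at every $q$, which proves (a). Part (b) is proved in Appendix~\ref{app:A}.

Result 2 is easiest to read in terms of the slope $h=d\ln S/d\ln E$. With $\vartheta=d/d\ln E$, convexity in $\xi$ means $(\vartheta-s)\vartheta H\geq0$, or equivalently $(\vartheta-2)(\vartheta-a)S\geq0$. Wherever the derivatives exist, therefore,
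\begin{equation}\label{eq:main}
\boxed{~h\leq a~,\qquad -\frac{dh}{d\ln E}\leq(2-h)(a-h)~.~}
\end{equation}
Near a peak at $E_{\rm pk}<E_*$, write $S\propto\exp[-\beta\ln^2(E/E_{\rm pk})]$. Setting $h=0$ gives
\begin{equation}\label{eq:beta}
\beta\leq a=\frac{3-p}2~.
\end{equation}
However abruptly the electron spectrum ends, the photon peak cannot be sharper than this. The test involves only the neighborhood of the peak, and does not need the poorly measured sub-GeV band.

The slope bound is attained by a pure power law in the Thomson limit. The bound in Eq.~(\ref{eq:beta}) is within a factor 1.5 of the best possible one, as shown at the end of Appendix~\ref{app:A}.

For discrete data, convexity says that for any $E_1<E_2<E_3\leq E_*$
\begin{equation}\label{eq:T}
T[S]\equiv S(E_2)-c_1S(E_1)-c_3S(E_3)\leq0~,
\end{equation}
where
\begin{equation}
c_1=\left(\frac{E_2}{E_1}\right)^a\frac{E_3^s-E_2^s}{E_3^s-E_1^s}~,\qquad
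c_3=\left(\frac{E_2}{E_3}\right)^a\frac{E_2^s-E_1^s}{E_3^s-E_1^s}~.
\end{equation}
Monotonicity and convexity are preserved by a rescaling of $E$. The inequalities therefore hold also for averages over bins of equal logarithmic width, provided that the bins used in Eq.~(\ref{eq:T}) lie below $E_*$.

\subsection{Comparison with the measured bump}

We choose $(E_1,E_2,E_3)=(0.3,\,2,\,4.8)$ GeV. For $p=2$, $7/3$ and $5/2$ the coefficients $(c_1,c_3)$ are $(1.918,\,0.166)$, $(1.459,\,0.168)$ and $(1.270,\,0.169)$.

Suppose that the bump $S_{\rm b}$ is the sum of soft ICS and of any other non-negative emission. Then $S_{\rm ICS}\leq S_{\rm b}$ at $E_1$ and $E_3$, and Eq.~(\ref{eq:T}) gives
\begin{equation}\label{eq:frac}
\frac{S_{\rm ICS}(E_2)}{S_{\rm b}(E_2)}\leq\phi\equiv c_1r_1+c_3r_3~,\qquad r_i=\frac{S_{\rm b}(E_i)}{S_{\rm b}(E_2)}~.
\end{equation}
Table~\ref{tab} evaluates $\phi$ for four published shapes. The first two describe the extra component at $|b|=10^\circ$--$20^\circ$, the first being the better fit \cite{H13}. The other two are broken power laws fitted to the inner Galaxy \cite{CCW} and to its southern half \cite{Ch22}.

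\begin{table}[htb]
\centering\small
\caption{\textit{Upper limit $\phi$ on the fraction of the bump at 2 GeV that can be soft ICS, rounded up. Energies are in GeV. The shapes are taken at their central values.}}\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Shape of $d\Phi/dE$ & $r_1$ & $r_3$ & $p=2$ & $p=7/3$ & $p=5/2$\\
\hline
$E^{-0.5}e^{-E/2.0}$ \cite{H13} & 0.136 & 0.917 & 0.42 & 0.36 & 0.33\\
$E^{-1.0}e^{-E/2.75}$ \cite{H13} & 0.278 & 0.867 & 0.68 & 0.56 & 0.50\\
indices 1.42, 2.63; break 2.06 \cite{CCW} & 0.333 & 0.597 & 0.74 & 0.59 & 0.53\\
indices 1.5, 2.8; break 2.3 \cite{Ch22} & 0.387 & 0.595 & 0.85 & 0.67 & 0.60\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{1)} Every entry is below one. Under Eq.~(\ref{eq:hyp}), no choice of sources, cutoffs, medium or isotropic interstellar radiation field in setups (A) and (B) produces any of these shapes.

\medskip\noindent\textbf{2)} In setup (C), no sequence of outbursts with $\alpha\geq2$ produces them over a whole aperture, however many outbursts there are. This agrees with the preference for $\alpha\simeq1$--$1.2$ found in Ref.~\cite{Ch15} for one and two outbursts. A bump confined to an annulus is possible, but soft emission just inside it must compensate. Appendix~\ref{app:mask} quantifies this.

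\medskip\noindent\textbf{3)} Eq.~(\ref{eq:beta}) can be applied directly to published curvatures. The value $\beta=0.27$ of Ref.~\cite{DM21} requires $p\leq2.46$. It is thus incompatible with setup (B) for $\alpha\geq2$ and $\delta=1/2$. The first shape of Table~\ref{tab} has $\beta=0.75$, which no $p\geq2$ allows.

\medskip\noindent\textbf{4)} The test can also be applied without first separating the bump from the bubbles. For a flat continuum $S_0$ one has
\begin{equation}
T[S_0+S_{\rm b}]=(1-\phi)\,S_{\rm b}(E_2)-(c_1+c_3-1)\,S_0~.
\end{equation}
For the first shape, the total cannot be soft ICS once $S_{\rm b}(E_2)/S_0$ exceeds 1.9, 1.0 or 0.7, for $p=2$, $7/3$ or $5/2$ respectively.

\medskip
These statements concern the published shapes, and we attach no significance to them. The sub-GeV flux depends strongly on the diffuse model, and some determinations are much flatter. The spectrum tabulated in Ref.~\cite{GM}, for example, rises by only about 20\% between 0.5 and 2 GeV.

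\section{Dark Matter bounds from the spectral shape}\label{sec:dm}

Following Ref.~\cite{HUX}, we write the spectrum of a slice as the sum of ICS and of prompt annihilation photons,
\begin{equation}
S=S_{\rm ICS}+\sv\,S_{\rm DM}~,\qquad
S_{\rm DM}=\frac{r_\odot}{8\pi}\left(\frac{\rho_\odot}{M_{\rm DM}}\right)^2J\,E^2\frac{dN_\gamma}{dE}~.
\end{equation}
Here $r_\odot$ is the distance to the Galactic center, $\rho_\odot$ the local DM density, $J$ the dimensionless line-of-sight integral of the squared density, and $dN_\gamma/dE$ the yield per annihilation. We assume only that $S_{\rm ICS}$ is soft ICS.

Let $L$ be any linear functional with $L[S_{\rm ICS}]\leq0$. By Result 2 we may take $T$, or $H(E')-H(E)$ with $E'>E$, or $-S(E)$, or any positive combination of these. Then $L[S]\leq\sv L[S_{\rm DM}]$, and so
\begin{equation}\label{eq:two}
\sup_{L[S_{\rm DM}]>0}\frac{L[S]}{L[S_{\rm DM}]}\;\leq\;\sv\;\leq\;\inf_{L[S_{\rm DM}]<0}\frac{L[S]}{L[S_{\rm DM}]}~.
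\end{equation}
The rising side and the peak of the DM spectrum give the lower bound. The falling side gives the upper bound.

Suppose that the measured fluxes $\hat S$ are Gaussian, with mean $S$ and covariance $\Sigma$. For a functional fixed in advance, the inequality
\begin{equation}\label{eq:CL}
\sv\,L[S_{\rm DM}]\geq L[\hat S]-1.645\sqrt{L^{\sf T}\Sigma L}
\end{equation}
holds with probability at least 95\%, whatever the soft ICS background.

The choice $L[S]=-S(E)$ is the usual conservative requirement that the signal not exceed the data. Eq.~(\ref{eq:two}) is therefore never weaker than that requirement. To measure the gain, take an exactly flat spectrum $S=S_0$, an idealization of the bubbles at high latitude. Take also the standard continuum shape \cite{BUB}
\begin{equation}
S_{\rm DM}=A\sqrt x\,e^{-x}~,\qquad x\propto E/M_{\rm DM}~.
\end{equation}
The usual requirement is strongest at $x=1/2$, where it gives $\sv\leq\sv_0=\sqrt{2e}\,S_0/A$. The slope bound corresponds to $L[S]=(\vartheta-a)S$, and gives
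\begin{equation}
\sv\,A\left(x+a-\tfrac12\right)\sqrt x\,e^{-x}\leq aS_0~.
\end{equation}
At $x=3/2$ this becomes
\begin{equation}\label{eq:gain}
\sv\leq\frac{e}{\sqrt3}\,\frac{a}{1+a}\,\sv_0~.
\end{equation}
The limit is stronger by a factor 1.9 for $p=2$, 2.5 for $p=7/3$ and 3.2 for $p=5/2$. These factors do not depend on the mass, the halo profile or the radiation field. They refer to negligible measurement errors, and Eq.~(\ref{eq:CL}) is the form to use with real data.

\section{Conclusions}\label{sec:c}

We have asked how much of the GeV bump of the Fermi bubbles can be ICS when the electrons are not tied to a parametric model. Our findings are the following.

\begin{enumerate}[label=\roman*.]
\item Under the explicit conditions of Eq.~(\ref{eq:hyp}), a soft injection stays soft. This holds pointwise for any energy-independent transport and for steady inhomogeneous diffusion. It holds in centered apertures for any history of outbursts in a homogeneous medium.

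\item The ICS emission of such electrons obeys the slope and curvature limits of Eq.~(\ref{eq:main}), with the full Klein--Nishina kernel. The four published shapes of Table~\ref{tab} all violate them. The test made in Ref.~\cite{HUX} for one power law thus extends to a family in which spectra, sources and radiation fields are free functions.

\item The same limits bound the annihilation cross section from both sides. For a flat spectrum with negligible errors they tighten the conservative upper limit by a factor 1.9--3.2, for $p$ between 2 and $5/2$.
\end{enumerate}

The scope of these results is limited in three ways. First, ICS can evade them through hard injection, strong gas losses in setup (B), or energy-dependent diffusion combined with a general wind. Outbursts with both energy-dependent diffusion and position-dependent losses, simulated in Ref.~\cite{Ch15}, are not covered by our proof. Second, a violation of Eq.~(\ref{eq:main}) does not distinguish DM from pulsars or from an error in the diffuse model. Third, we have not derived a new numerical limit on $\sv$. That requires applying Eq.~(\ref{eq:CL}) to latitude-resolved fluxes with their full covariance.

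\appendix

\section{Derivation of the curvature bound}\label{app:A}

Here we prove Result 2(b). The kernel is that of Eq.~(\ref{eq:Fiso}), and $E\leq E_*$ means $z\leq1/4$.

\subsection{Reduction to a sharp cutoff}

A non-increasing $g\geq0$ is a positive superposition of steps $\Theta(E_c-E_e)$, with $E_c\leq\infty$. It is enough to treat one step, for which
\begin{equation}\label{eq:step}
H=\int_{q_0}^1\rho\,dq~,\qquad q_0=\frac{E}{4\epsilon E_c(E_c-E)}~.
\end{equation}
Since $F=0$ at $q=1$, both $H$ and $dH/d\xi$ tend to zero as $q_0\to1$. At higher energies $H$ vanishes. So we only need $d^2H/d\xi^2\geq0$ for $q_0<1$.

Put $B=\rho(q_0,E)\,dq_0/d\xi\geq0$. Differentiating twice gives
\begin{equation}\label{eq:H2}
\frac{d^2H}{d\xi^2}=\int_{q_0}^1\partial_\xi^2\rho\;dq-\frac{B}{s\xi}\,\Delta~,\qquad
\Delta=\frac{d\ln B}{d\ln E}+\left.\frac{\partial\ln\rho}{\partial\ln E}\right|_{q=q_0}.
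\end{equation}
For $E_c=\infty$ the boundary term is absent. We show that $\partial_\xi^2\rho\geq0$ and $\Delta\leq0$.

\subsection{The integral term}

At fixed $q$, Eq.~(\ref{eq:m}) gives
\begin{equation}
\partial_\eta k=\frac{4\,[1-(1-c)\cosh2\eta]}{[\cosh2\eta-(1-c)]^2}\geq0~,
\end{equation}
because $1-c\leq1/2$ and $\cosh2\eta=1+2zq\leq3/2$. Hence $\partial_\eta m\leq1<m^2$, and $\partial_\eta^2\rho=(m^2-\partial_\eta m)\rho\geq0$. So $\rho$ is decreasing and convex in $\eta$.

The function $\eta={\rm arsinh}\,(\sqrt{\epsilon q}\;\xi^{1/(2s)})$ is concave in $\xi$. A decreasing convex function of a concave function is convex, and therefore $\partial_\xi^2\rho\geq0$.

\subsection{The boundary term}

Write $q$ for $q_0$, and let $t=\tanh\eta$. Along the boundary, Eq.~(\ref{eq:eta}) gives
\begin{equation}
\frac qE=\frac{e^{2\eta}}{4\epsilon E_c^2}~,\qquad\frac{d\ln q}{d\ln E}=e^{2\eta}~,\qquad\frac{d\eta}{d\ln E}=\frac t{1-t}~.
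\end{equation}
Using $2s=p+1$, we find $B\propto e^\eta F/\cosh\eta$. Thus
\begin{equation}
\frac{d\ln B}{d\ln E}=t+\frac{e^{2\eta}q\,\partial_qF+2zq(1-q)}{F}~.
\end{equation}
At fixed $q$ one has $\partial\eta/\partial\ln E=t/2$, so that
\begin{equation}
\frac{\partial\ln\rho}{\partial\ln E}=-\frac t2\,(p+2+t)+\frac{2zq(1-q)}F~.
\end{equation}
Adding the two expressions,
\begin{equation}\label{eq:Delta}
\frac Fq\,\Delta=e^{2\eta}\,\partial_qF+4z(1-q)-\frac{t(p+t)F}{2q}~.
\end{equation}
We bound the right side in three steps, using $2\ln q-Kq\leq-2-2\ln(K/2)$ for $K>0$.

\begin{enumerate}
\item For $z\leq1/4$,
\[
\partial_qF=2\ln q+3+2z-4(1+z)q\leq1+2z-2\ln(2+2z)<-\tfrac14~.
\]
The middle expression increases with $z$ and equals $-0.33$ at $z=1/4$. Since $e^{2\eta}-1\geq2\sinh\eta=2\sqrt{zq}$, it follows that
\[
e^{2\eta}\partial_qF\leq\partial_qF-\tfrac12\sqrt{zq}~.
\]

\item From $p\geq2$, Eq.~(\ref{eq:c}) and $t^2=zq/(1+zq)$,
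\[
\frac{t(p+t)F}{2q}\geq\frac{1-q}2\sqrt{\frac zq}\;\frac{1+4zq}{\sqrt{1+zq}}\geq\frac{1-q}2\sqrt{\frac zq}~.
\]

\item The two square-root terms add up to $\frac12\sqrt{z/q}$. Since $\sqrt z\geq2z$ and $q^{-1/2}\geq(3-q)/2$, this sum is at least $z(3-q)/2$.
\end{enumerate}
Inserting these estimates in Eq.~(\ref{eq:Delta}),
\begin{equation}
\frac Fq\,\Delta\leq2\ln q+3+\frac92z-\left(4+\frac{15}2z\right)q\leq1+\frac92z-2\ln\left(2+\frac{15}4z\right).
\end{equation}
The last expression is convex in $z$. It equals $1-2\ln2<0$ at $z=0$, and $17/8-2\ln(47/16)\simeq-0.030$ at $z=1/4$. It is therefore negative on the whole interval. Hence $\Delta\leq0$, and Result 2(b) follows.

\subsection{How close the bound is to optimal}

Take $2\leq p<3$ and the Thomson limit, in which $q_0\propto E$. Add an uncut power law to the step of Eq.~(\ref{eq:step}), so that $H=H_\infty+\int_{q_0}^1q^{s-1}f\,dq$. The slope is then $h=a-q_0^sf(q_0)/H$.

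We choose the constant $H_\infty$ so that $h=0$ at $q_0=1/2$. It is non-negative, because $f$ decreases and $a(2^s-1)/s\leq1$. At this peak
\begin{equation}
\beta=\frac a2\left[2+\frac{q_0f'(q_0)}{f(q_0)}\right]=\frac a2\left[2-\frac{2\ln2-1}{2(1-\ln2)}\right]\simeq0.685\,a~.
\end{equation}

\section{Extensions of the basic setups}\label{app:B}

\subsection{Klein--Nishina losses}\label{app:KN}

The emission kernel above is exact, but Section~\ref{sec:comm} checked Eq.~(\ref{eq:hyp}) for Thomson losses. We now take $\kappa=0$ and adopt the standard parametrization \cite{Mod}
\begin{equation}
P\propto E_e^2\left[U_B+\int dU(\epsilon)\,\psi\right],\qquad\psi=(1+4\epsilon E_e)^{-3/2}~,
\end{equation}
where $U_B$ and $dU$ are the magnetic and radiation energy densities. Put $r=4\epsilon E_e/(1+4\epsilon E_e)$, and set $\delta=0$ in setups (A) and (C). Each component contributes to $\partial_y(C/d)$ in proportion to its energy density times $E_e^{1-\delta}G(r)$, where
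\begin{align}
G&=(\partial_y+1-\delta)(p-2-\partial_y)\,\psi\nonumber\\
&=(1-r)^{3/2}\left[(p-2)(1-\delta)+\tfrac32(4-p-\delta)\,r-\tfrac{15}4r^2\right].
\end{align}
The magnetic field corresponds to $r=0$.

For $p=7/3$ and $\delta=1/3$, the function starts at $G(0)=2/9$. It has one maximum, at $r\simeq0.160$, and one minimum, at $r\simeq0.792$, where $G>-0.052$. Since $G(1/3)>2/9$, we have $G\geq2/9$ for $r\leq1/3$. For electrons up to 1.2 TeV, this range contains all targets below 0.027 eV. Let $U_<$ and $U_>$ be the radiation energy densities below and above that energy. The condition on $C$ then holds if
\begin{equation}
U_>\leq4.2\,(U_B+U_<)~.
\end{equation}
Starlight may thus carry 80\% of the total energy density.

For $p=7/3$ and $\delta=0$ one finds $G(0)=1/3<G(1/3)$ and $G>-0.016$, so the factor 4.2 becomes 20. For $p=2$ and $\delta=0$, $G$ is non-negative for $\epsilon E_e\leq m_e^2$, that is, up to $E_e=260~{\rm GeV}\,({\rm eV}/\epsilon)$.

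\subsection{Exact geometry of the aperture}\label{app:geo}

Consider setup (C) with isotropic diffusion. Let the radiation field be isotropic, with a density that depends only on the Galactocentric radius $R$ and does not increase with it.

Label a line of sight at angle $\theta<90^\circ$ from the center by its impact parameter $\varpi=r_\odot\sin\theta$. Let $\zeta$ be the distance along it from the point of closest approach. Then $R^2=\varpi^2+\zeta^2$ and $d^2\varpi=r_\odot^2\cos\theta\,d\Omega$. For an emissivity $j(R)$ with intensity $I$,
\begin{equation}
\int_{\varpi<\varpi_{\max}}I\cos\theta\,d\Omega=\frac1{4\pi r_\odot^2}\int_{\cal V}j(R)\,d^2\varpi\,d\zeta~,
\end{equation}
where ${\cal V}=\{\varpi<\varpi_{\max},~\zeta>-\sqrt{r_\odot^2-\varpi^2}\}$.

The right side is an ordinary volume integral over a convex set that contains the origin. The indicator of ${\cal V}$ times the target density is an admissible weight. Results 1 and 2 therefore hold exactly for the flux weighted by $\cos\theta$.

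\subsection{Masking the Galactic center}\label{app:mask}

Keep this geometry, and take $D\propto E_e^\delta$ with $\delta<1$ and $P=P_2E_e^2$, both constant in time. Assume no wind and no reacceleration. The backward energy is $E_e/(1-P_2E_e\tau)$, and Eq.~(\ref{eq:lam}) gives
\begin{equation}
2D(E_e)\,\tau\leq\lambda_\tau^2\leq\frac{2D(E_e)\,\tau}{1-\delta}~.
\end{equation}
For $E_e'>E_e$ it follows that
\begin{equation}
1\leq\frac{\lambda'_\tau}{\lambda_\tau}\leq\Lambda=\left[\frac{(E_e'/E_e)^\delta}{1-\delta}\right]^{1/2}.
\end{equation}
If $\lambda'_\tau\mathbf Z$ lies in ${\cal V}$ with $\varpi>\varpi_{\min}$, then $\lambda_\tau\mathbf Z$ lies in ${\cal V}$ with $\varpi>\varpi_{\min}/\Lambda$, where the radiation field is no weaker. By Eq.~(\ref{eq:FKC}), the weighted integral of $g$ over the annulus at $E_e'$ is at most that over the wider annulus at $E_e$.

Now compare $E=2$ GeV with $E=0.3$ GeV in Eq.~(\ref{eq:H}), at fixed $\epsilon$ and $q$. By Eq.~(\ref{eq:eta}), the ratio of the two electron energies is largest at $\epsilon q=13.6$ eV, where it is 3.13. For $\delta=1/3$ this gives $\Lambda\leq1.482$. Since $\rho$ decreases with $E$, every history of outbursts with $\alpha\geq2$ satisfies
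\begin{equation}
S(2~{\rm GeV};\,10^\circ<\theta<20^\circ)\leq\sqrt{2/0.3}\;\;S(0.3~{\rm GeV};\,6.7^\circ<\theta<20^\circ)~,
\end{equation}
where each flux is integrated over its annulus with the weight $\cos\theta$.

Suppose that the spectrum is the same across the wider annulus, as for prompt DM photons, and that the intensity falls no faster than $\varpi^{-2}$. Widening the annulus then raises the flux by at most
\begin{equation}
\frac{\ln(\sin20^\circ/\sin6.7^\circ)}{\ln(\sin20^\circ/\sin10^\circ)}\simeq1.587~.
\end{equation}
Hence $S(2~{\rm GeV})/S(0.3~{\rm GeV})\leq4.1$, with no use of the inner $6.7^\circ$. The first shape of Table~\ref{tab} has a ratio of 7.4 and fails this weaker test. The other three pass it.

\end{document}
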